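\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{thm}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fku}{\mathfrak u}
\newcommand{\fkw}{\mathfrak w}
\newcommand{\M}{\mathfrak M}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calP}{\mathcal P}
\newcommand{\K}{\mathrm K}
\newcommand{\e}{\mathrm e}
\newcommand{\rma}{\mathrm a}
\newcommand{\rmH}{\mathrm H}
\newcommand{\tB}{\widetilde B}
\newcommand{\tw}{\widetilde\omega}
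\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Almost Gorenstein Rees algebras of parameters]{Almost Gorenstein Rees algebras of parameters over arbitrary local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Rees algebra of an ideal generated by at least three parameters in a Noetherian local ring is almost Gorenstein, in both the graded and the local sense. The base ring need not be Cohen-Macaulay. If it is, the local property forces it to be regular, which answers a question of Goto, Matsuoka, Taniguchi and Yoshida. Socle ideals in Cohen-Macaulay rings are classified as well. Goto, Rahimi, Taniguchi and Truong conjectured that a Cohen-Macaulay ring having an almost Gorenstein graded Rees algebra is Gorenstein. We prove this when the associated graded ring has $a$-invariant at most $-2$, and give counterexamples with $a$-invariant $-1$ in every height at least two.
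\end{abstract}

\maketitle

\section{Introduction}

This paper asks which Rees algebras are almost Gorenstein, and what that property imposes on the base ring. Almost Gorenstein rings were introduced by Barucci and Fr\"oberg \cite{BF} for analytically unramified local rings of dimension one. Goto, Matsuoka and Phuong \cite{GMP} removed the first restriction, and Goto, Takahashi and Taniguchi \cite{GTT} removed the second by means of the following definitions.

\begin{defn}
A Cohen-Macaulay local ring $(A,\n)$ with canonical module $\K_A$ is an \emph{almost Gorenstein local ring} if $A$ embeds in $\K_A$ with a cokernel $C$ whose minimal number of generators $\mu_A(C)$ equals its multiplicity $\e^0_\n(C)$.
\end{defn}

\begin{defn}
Let $A=\bigoplus_{n\ge0}A_n$ be a Cohen-Macaulay graded ring with $A_0$ local, with graded canonical module $\K_A$, graded maximal ideal $\M$ and $a$-invariant $a=\rma(A)$. It is an \emph{almost Gorenstein graded ring} if there is a degree preserving embedding $A\to\K_A(-a)$ whose cokernel $C$ satisfies $\mu_A(C)=\e^0_\M(C)$.
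\end{defn}

Let $(R,\m)$ be a Noetherian local ring of dimension $d$. For an ideal $I$ we write $\calR=\calR(I)=R[It]$, $G=G(I)=\calR/I\calR$ and $\M=\m\calR+\calR_+$. Let $Q$ be generated by $r\ge3$ elements of a system of parameters. For Gorenstein $R$, Goto, Matsuoka, Taniguchi and Yoshida \cite{GMTY1} proved that $\calR(Q)_\M$ is almost Gorenstein exactly when $R$ is regular, and that $\calR(Q)$ is an almost Gorenstein graded ring exactly when $R$ and $R/Q$ are both regular. They asked in \cite[Remark 2.11]{GMTY1} whether it suffices to assume $R$ Cohen-Macaulay. Goto, Rahimi, Taniguchi and Truong \cite{GRTT} settled the graded half of that question. We know of no earlier answer to the local half.

Our first two results, proved in Section 3, make no Cohen-Macaulay assumption. Throughout, $R$ is a homomorphic image of a Gorenstein local ring. This costs nothing, since it holds whenever $\calR$ is Cohen-Macaulay with a canonical module. We call $S$ a \emph{Cohen-Macaulay extension} of $R$ if $S$ is a ring which contains $R$ as a subring and is a finitely generated maximal Cohen-Macaulay $R$-module.

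\begin{thm}[Theorem \ref{graded}]\label{A}
Let $Q$ be generated by a subsystem of parameters of length $r\ge3$ in $R$. The following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\calR(Q)$ is an almost Gorenstein graded ring.
\item $R$ has a Cohen-Macaulay extension $S$ such that $S$ is Gorenstein, $QS\subseteq R$, and $R/QS$ is a regular local ring.
\end{enumerate}
\end{thm}

Necessarily $S=R:Q$. If $R$ is Cohen-Macaulay, then $S=R$ and we recover \cite{GMTY1,GRTT}. In general there are many more examples: $R=k+\q$ qualifies for every parameter ideal $\q$ of every complete Gorenstein local ring of dimension at least three with coefficient field $k$.

\begin{thm}[Theorems \ref{localCM} and \ref{local}]\label{B}
Let $Q$ be as in Theorem \ref{A}.
\begin{enumerate}[$(1)$]
\item If $R$ is Cohen-Macaulay, then $\calR(Q)_\M$ is almost Gorenstein if and only if $R$ is regular.
\item Suppose that $R$ is not Cohen-Macaulay, $R/\m$ is infinite and $r=d$. Then $\calR(Q)_\M$ is almost Gorenstein if and only if $R$ has a Cohen-Macaulay extension $S$ with $QS\subseteq R$ such that, for $N=S/R$ and $\fkc=R:S$,
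\begin{enumerate}[\rm(a)]
\item $S$ is Gorenstein and $\mu_R(S)=\e^0_\m(R)$;
\item $\ell_R(N)-\ell_R(0:_N\m)=\ell_R(\m/\fkc)$;
\item for each maximal ideal $\p$ of $S$, the ideal $\fkc S_\p$ is generated by $d$ elements, and either $\fkc S_\p=QS_\p$, or $\fkc S_\p=\m S_\p$, or $\m S_\p/QS_\p$ is a cyclic $S_\p$-module.
\end{enumerate}
\end{enumerate}
\end{thm}

Part (1) answers the question of \cite{GMTY1}. Proposition \ref{reduce} reduces the case $r<d$ to the case $r=d$. The closest earlier work on non-Cohen-Macaulay base rings is that of Goto and Iai \cite{GI}, who characterized the Gorenstein property of $\calR(Q^d)$ and also arrived at a Gorenstein $(S_2)$-ification.

The method, which is set out in Section 2, applies to arbitrary ideals. It was conjectured in \cite[Conjecture 1.4]{GRTT} that a Cohen-Macaulay ring $R$ is Gorenstein once $\calR(I)$ is an almost Gorenstein graded ring for some ideal $I$ of height at least two (we quote the arXiv version). In height two, rational surface singularities give counterexamples \cite{GMTY2}. We show that no lower bound on the height rescues the conjecture, and that the relevant invariant is $\rma(G)$, which is negative whenever $\calR$ is Cohen-Macaulay.

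\begin{thm}[Theorems \ref{general} and \ref{counter}]\label{C}
Let $R$ be Cohen-Macaulay and let $I\neq R$ be an ideal of positive height.
\begin{enumerate}[$(1)$]
\item If $\rma(G)\le-2$ and $\calR_\M$ is almost Gorenstein, then $R$ is Gorenstein.
\item If $\rma(G)\le-3$ and $\calR_\M$ is almost Gorenstein, then $R$ is regular.
\item If $\rma(G)\le-3$, then $\calR$ is an almost Gorenstein graded ring if and only if $R$ and $R/I$ are regular.
\item For every $d\ge2$ there are a non-Gorenstein Cohen-Macaulay local domain $R$ of dimension $d$ and an $\m$-primary ideal $I$ such that $\rma(G)=-1$ and $\calR$ is an almost Gorenstein graded ring.
\end{enumerate}
\end{thm}

Section 4 treats $\m$-primary ideals with $I^2=QI$ in Cohen-Macaulay rings of dimension at least three. In particular it extends \cite[Theorem 1.4]{GMTY1}, on socle ideals, from regular to Cohen-Macaulay rings, and supplies its local counterpart. Section 5 contains the examples of Theorem \ref{C} (4). We do not treat $r\le2$, and we do not classify all almost Gorenstein Rees algebras with $\rma(G)\ge-2$.

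We write $\ell=\ell_R$ for length, $\mu$ for the minimal number of generators, and $Q^i=R$ for $i\le0$. Modules over $\calR$ are tacitly localized at $\M$ whenever inhomogeneous elements are involved. For $f=f_1,\dots,f_d\in\M$ and a module $L$ with $L/fL$ of finite length, $\e(f;L)$ is the multiplicity symbol, which is additive in $L$.

\section{The case where the $a$-invariant is at most $-2$}

We begin by recalling a criterion of Trung and Ikeda.

\begin{thm}[{\cite[Theorem 1.1]{TI}}]\label{TI}
Suppose $\dim\calR=d+1$. Then $\calR$ is Cohen-Macaulay if and only if $\rma(G)<0$ and $\rmH^i_\M(G)$ is concentrated in degree $-1$ for all $i<d$. In this case $\rmH^i_\M(G)\cong\rmH^i_\m(R)$ for $i<d$.
\end{thm}

The following setting lets us treat Theorems \ref{A}, \ref{B} and \ref{C} together.

\begin{setting}\label{setting}
The ring $\calR=\calR(I)$ is Cohen-Macaulay, and one of the following holds.
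\begin{enumerate}[(A)]
\item $R$ is Cohen-Macaulay, $I\ne R$ has positive height, and $S=R$.
\item $I=Q=(a_1,\dots,a_r)$ is generated by a subsystem of parameters with $r\ge3$, and $S$ is a Cohen-Macaulay extension of $R$ with $QS\subseteq R$.
\end{enumerate}
We set $\calS=S[ISt]$, $K=\K_S$, $\omega=\K_\calR$ and $\tw=\K_\calS$.
\end{setting}

The rings $\calS$ and $G(IS)$ are Cohen-Macaulay. We use the usual description of $\tw$ by a filtration (\cite{HSV,TVZ}; see also \cite[Section 3]{GI}). It is obtained by dualizing the sequences
\[
0\to\calS_+\to\calS\to S\to0,\qquad 0\to\calS_+(1)\to\calS\to G(IS)\to0.
\]
Namely, $\tw=\bigoplus_{n\ge1}\tw_nt^n$ with $K=\tw_0\supseteq\tw_1\supseteq\cdots$, the module $K\oplus\tw\cong\Hom_\calS(\calS_+,\tw)$ is maximal Cohen-Macaulay, and $[\K_{G(IS)}]_n=\tw_{n-1}/\tw_n$. Hence
\[
\tw_c=K\iff\rma(G(IS))\le-c-1\qquad(c\ge0).
\]
In case (B) one has $\tw_n=Q^{n-r+1}K$.

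Consider case (B) further, and put $N=S/R$. Since $G(QS)=(S/QS)[X]$, where $X=X_1,\dots,X_r$, and since $Q^{n+1}S\subseteq Q^n$, we have
\begin{equation}\label{quot}
\calS/\calR\cong N[X].
\end{equation}
As $\calR$ and $\calS$ are Cohen-Macaulay, $N$ is zero or Cohen-Macaulay of dimension $d-r$. With $\K_N$ denoting its canonical dual, we get an exact sequence
\begin{equation}\label{omega}
0\to\tw\to\omega\to\K_N[X](-r)\to0.
\end{equation}
So $\omega$ is generated in degrees at most $r$. Since $Q\omega\subseteq\tw$, we may write $\omega=\bigoplus_{n\ge1}\omega_nt^n$ with
\begin{equation}\label{bounds}
Q^{n-r+1}K\subseteq\omega_n\subseteq Q^{n-r}K.
\end{equation}
In both cases, therefore, $K\supseteq\omega_1\supseteq\omega_2\supseteq\cdots$ and $\rma(\calR)=-1$.

For $\xi\in\omega$ and $f=f_1,\dots,f_d\in\M$ we consider the condition
\begin{equation}\tag{$*$}
\M\omega=f\omega+\M\xi.
\end{equation}
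By Nakayama's lemma it depends only on $\xi$ modulo $\M\omega$.

\begin{lem}\label{criterion}
Let $C=\omega/\calR\xi$.
\begin{enumerate}[$(1)$]
\item If $(*)$ holds, then $\xi\notin\M\omega$ and $\calR_\M$ is almost Gorenstein. If moreover $\xi\in\omega_1t$, then $\calR$ is an almost Gorenstein graded ring.
\item If $C/fC$ has finite length, then $\e(f;C)\ge\mu(\omega)-1$, with equality if and only if $(*)$ holds.
\item Let $R/\m$ be infinite and let $I'$ be a reduction of $I$. If $\calR_\M$ is almost Gorenstein (resp.\ $\calR$ is an almost Gorenstein graded ring), then there is $\xi\in\omega$ (resp.\ $\xi\in\omega_1t$) for which $(*)$ holds with general $f_i\in\m+I't$.
\end{enumerate}
\end{lem}

\begin{proof}
If $C/fC$ has finite length, then by \cite[Lemma 3.1]{GTT} the map $\calR\to\omega$, $1\mapsto\xi$, is injective and $C$ is zero or Cohen-Macaulay of dimension $d$. Thus
\[
\e(f;C)=\ell(C/fC)\ge\mu(C)\ge\mu(\omega)-1,
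\]
with equality throughout exactly when $\M C=fC$ and $\xi\notin\M\omega$. These two conditions imply $(*)$. Conversely, $(*)$ gives $\M C=fC$, and it gives $\xi\notin\M\omega$, since otherwise $\M\omega=f\omega$ although $\dim\omega=d+1$. This proves (2), and (1) follows from \cite[Proposition 2.2 (2)]{GTT}.

For (3), take a generator of $\omega$ if $\calR$ is Gorenstein. Otherwise take the element $\xi$ given by the definition. Then $\xi\notin\M\omega$ by \cite[Corollary 3.10]{GTT}. Since $(\m,I't)$ is a reduction of $\M$, general $f$ generate a reduction of $\M$ modulo the annihilator of $C$. So $\M C=fC$ by \cite[Proposition 2.2 (2)]{GTT}.
\end{proof}

Until the end of Proposition \ref{key} we assume that $R/\m$ is infinite and that $(*)$ holds with general $f_i=x_i+b_it$, where $x_i\in\m$ and $b_i\in I'$. Then $x=x_1,\dots,x_d$ generates a reduction of $\m$, and $f$ is a system of parameters for $G(IS)$ and part of one for $\calR$. In case (B), an invertible linear change brings $f$ to the form
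\begin{equation*}
x_1+a_1t,\ \dots,\ x_r+a_rt,\ y,\qquad\text{where } y=x_{r+1},\dots,x_d,
\end{equation*}
and $a_1,\dots,a_r,y$ is then a system of parameters for $R$.

We pass to dimension one by setting
\[
B=\calR_\M/(f),\qquad\n=\M B,\qquad\tB=\calS_\M/(f),\qquad P=\calS_+\tB.
\]
By \eqref{quot}, $B\subseteq\tB$ are Cohen-Macaulay rings with the same total ring of fractions $F$. The rings $\tB/P=S/xS$ and $\tB/I\tB$ are Artinian. So there is $b\in I$ with both $b$ and $bt$ regular on $B$, and $t$ defines a unit of $F$. We write $\tau=t^{-1}$; thus $\tau P=I\tB$.

The modules $\K_{\tB}=\tw/f\tw$ and $\K_B=\omega/f\omega$ lie in $K\otimes_SF=F\xi$. Condition $(*)$ says that $\n\K_B=\n\xi$. As in the one-dimensional theory \cite{BF,GMP}, we read this as
\[
\K_B/\xi\subseteq T,\qquad\text{where } T=\n:\n\subseteq F.
\]

\begin{lem}\label{tools}
\begin{enumerate}[$(1)$]
\item Let $U$ be an $R$-submodule of $\omega$ with $\K_B\subseteq U{\cdot}B[\tau]$. Then $(*)$ still holds if $\xi$ is replaced by any element of $U$ outside a certain finite union of proper submodules.
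\item If $\tw_1=K$, there is an $S$-linear map $\rho\colon\tB:P\to S/xS$ with $\rho(\tau)=1$. Moreover $T+\tau T\subseteq\tB:P$ and $\m\rho(T)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $(f)+\calR_+=(x)+\calR_+$ is a reduction of $\M$, we have $\n^{k+1}=\calR_+\n^k$ for some $k$. Then $\tau\n^{k+1}=I\n^k\subseteq\n^{k+1}$, so $T'=T[\tau]$ is finite over $B$. By hypothesis $U/\xi$ generates the unit ideal of the semilocal ring $T'$. If $\eta\in U$ and $\eta/\xi$ avoids the maximal ideals of $T'$, then $\eta/\xi$ is a unit of $T'$, hence of $T$. Thus $\n\eta=\n\xi$.

(2) Reduce $0\to\tw\to K\oplus\tw\to K\to0$ modulo $f$. The middle term is maximal Cohen-Macaulay and $f$ is regular on $K$. Hence $\widehat K=\K_{\tB}+K\subseteq F\xi$ satisfies $\widehat K/\K_{\tB}\cong K/xK$. We have $\widehat K\subseteq\K_{\tB}:P$, and by duality both modules have length $\ell(S/xS)$ over $\K_{\tB}$. Therefore
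\begin{equation}\label{hat}
\widehat K=\K_{\tB}:P.
\end{equation}
Now $Kt\subseteq\K_{\tB}$. So each $w\in\tB:P$ gives an $S$-linear map
\[
K\to\widehat K/\K_{\tB}=K/xK,\qquad v\mapsto w{\cdot}vt.
\]
This map is multiplication by a unique element $\rho(w)\in S/xS$. Clearly $\rho$ is $S$-linear, $\rho(\tau)=1$ and $\rho(\tB)=0$. The last assertions hold because $P+\tau P\subseteq\n\tB$ and $\n T\subseteq B$.
\end{proof}

The next proposition is the source of all our necessary conditions.

\begin{prop}\label{key}
\begin{enumerate}[$(1)$]
\item If $\tw_1=K$, then $S$ is Gorenstein.
\item If $\tw_2=K$, then $\tau\in T$ and $\m S=xS$.
\item If $\tw_2=K$ and $\xi\in\omega_1t$, then $\n\tB=I\tB$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $\xi=\sum_n\xi_nt^n$. In case (B) we may assume that $\xi_n=0$ for $n>r$. Put $w_n=\xi_nt^{n-1}/\xi$. Then $w_1\in\tau T$, while $w_n\in T$ for $n\ge2$ because $\omega_n\subseteq\omega_{n-1}$. Since $\tau=\sum_n w_n$, we get $1=\sum_n\rho(w_n)$.

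Let $\p$ be a maximal ideal of $S$, and choose $n$ such that $\rho(w_n)$ is a unit at $\p$. Suppose that $n=1$ or $\omega_{n-1}=K$; in case (B) this is automatic. Then $v\mapsto\rho(vt^{n-1}/\xi)$ is an $S$-linear map $K/xK\to S/xS$ which is surjective at $\p$. It is bijective at $\p$ by comparing lengths, so $S_\p$ is Gorenstein. In the remaining case $S=R$ and $w_n\in T$. Then $\m$ kills a unit of $R/(x)$, so $R$ is regular.

(2) Since $\omega_1=\omega_2=K$, Lemma \ref{tools} (1) applies to $U=\bigoplus_{n\ge2}\omega_nt^n$. So we may take $\xi\in U$. Then $\tau\xi\in\K_B$, whence $\tau\in T$. Thus $\m$ kills $\rho(\tau)=1$.

(3) Here $\xi\in\K_{\tB}$ and $t\xi\in\K_B$, so $t\in T$. By (2), $\widehat K=\K_{\tB}+\tau Kt\subseteq T\xi$. Hence $\n t\widehat K\subseteq\n\xi\subseteq\K_{\tB}$. By \eqref{hat} and duality,
\[
\n\subseteq\K_{\tB}:t\widehat K=\tau P=I\tB.\qedhere
\]
\end{proof}

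Both almost Gorenstein properties ascend along $R\to R[Z]_{\m R[Z]}$, by \cite[Proposition 2.2 (3)]{GTT}. The conclusions of Theorems \ref{general}, \ref{graded} and \ref{localCM} descend along this map. So in proving that they are necessary we may assume $R/\m$ infinite.

\begin{thm}\label{general}
Let $R$ be Cohen-Macaulay and let $I\ne R$ have positive height. Assertions $(1)$, $(2)$ and $(3)$ of Theorem \ref{C} hold.
\end{thm}

\begin{proof}
Assertions (1) and (2) are parts (1) and (2) of Proposition \ref{key} in case (A).

Let $\rma(G)\le-3$ and let $\calR$ be an almost Gorenstein graded ring. Then $R$ is regular by (2), and $\M G_\M=fG_\M$ by Proposition \ref{key} (3). Hence $\mu(\m/I)+\mu(I)\le d$. Since $\mu(\m/I)\ge\dim R/I$ and $\mu(I)\ge\operatorname{ht}I$, the ring $R/I$ is regular. Conversely, if $R$ and $R/I$ are regular, then $I$ is generated by $-\rma(G)\ge3$ elements of a regular system of parameters, and \cite[Theorem 2.8]{GMTY1} applies.
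\end{proof}

\section{The case where the ideals are generated by a subsystem of parameters}

Let $a_1,\dots,a_r$ be a subsystem of parameters of $R$ with $r\ge3$. Put $Q=(a_1,\dots,a_r)$ and $\calR=\calR(Q)$. We first show that Setting \ref{setting} (B) covers every case in which $\calR$ is Cohen-Macaulay. For Buchsbaum rings and $r=d$ this goes back to Goto and Shimoda \cite{GS}. The general statement may be known to experts, but we include a proof.

\begin{prop}\label{CM}
The ring $\calR$ is Cohen-Macaulay if and only if $R$ has a Cohen-Macaulay extension $S$ such that $QS\subseteq R$ and $S/R$ is zero or Cohen-Macaulay of dimension $d-r$. In this case $S=R:Q$. Moreover, if $a_1,\dots,a_r,y$ is a system of parameters, then $y$ is $\calR$-regular and $\calR/y\calR=\calR(Q(R/yR))$.
\end{prop}

\begin{proof}
If $S$ exists, then \eqref{quot} and the depth lemma show that $\calR$ is Cohen-Macaulay. Also $S\subseteq R:Q\subseteq S:Q=S$.

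Conversely, let $\calR$ be Cohen-Macaulay and put $\ol R=R/yR$. The elements
\[
y,\ a_1,\ a_2+a_1t,\ \dots,\ a_r+a_{r-1}t,\ a_rt
\]
form a system of parameters of $\calR_\M$. So $y,a_1$ is a regular sequence on $\calR$, and thus on each $Q^n$. The kernel of $\calR/y\calR\to\calR(Q\ol R)$ is killed by a power of $\m$, so it has dimension at most $r$. It vanishes because $\calR/y\calR$ is Cohen-Macaulay of dimension $r+1$.

Let $\ol G=G(Q\ol R)$ and $at=a_1t,\dots,a_rt$. The Koszul homology of $at$ on $\ol G$ has finite length, so there is a spectral sequence of graded modules
\[
E^2_{p,i}=\rmH_p(at;\rmH^i_\M(\ol G))\Longrightarrow\rmH_{p-i}(at;\ol G),\qquad d^k\colon E^k_{p,i}\to E^k_{p-k,\,i-k+1}.
\]
For $i<r$, Theorem \ref{TI} shows that $E^2_{p,i}\cong\rmH^i_\m(\ol R)^{\oplus\binom rp}$ is concentrated in degree $p-1$. So there are no nonzero differentials between such terms. A differential from the row $r$ into $E_{i,i}$ would start at $p=r+1$. Hence $E^2_{i,i}$ survives, for $i<r$, as a subquotient of $\rmH_0(at;\ol G)=\ol R/Q\ol R$, which lives in degree $0$. It follows that $\rmH^i_\m(\ol R)=0$ for $i\ne1,r$. Also $Q$ kills $\rmH^1_\m(\ol R)\cong\rmH^1_\M(\ol G)$. Thus the ring $\ol S$ of sections over the punctured spectrum of $\ol R$ is a Cohen-Macaulay extension of $\ol R$ with $Q\ol S\subseteq\ol R$.

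To lift $\ol S$, consider the part of degree $r-1$ of the Koszul complex of $at$ on $\calR$:
\[
L\colon\quad0\to{\textstyle\bigwedge^{r-1}}R^r\to{\textstyle\bigwedge^{r-2}}R^r\otimes Q\to\cdots\to Q^{r-1}\to0.
\]
Its top homology is $S:=R:Q$, and $L/yL$ is the same complex for $\ol R$. By \eqref{quot} for $\ol R$, the complex $L/yL$ is quasi-isomorphic to the same complex for $\ol S$. The latter becomes exact when $\bigwedge^r\ol S^{\,r}$ is added on the left, because $at$ is a regular sequence on $\ol S[Qt,t^{-1}]$ with quotient living in degrees at most $0$. So the only homology of $L/yL$ is $\rmH_{r-1}(L/yL)=\ol S$.

Applying Nakayama's lemma to the elements of $y$ one at a time, we find that $\rmH_i(L)=0$ for $i<r-1$, that $y$ is $S$-regular, and that $S/yS=\ol S$. Thus $S$ is a maximal Cohen-Macaulay module. It is a ring, as $S^2\subseteq S:Q^2=S$. Finally, $y$ is regular on $S/R$ because $\ol R\to\ol S$ is injective.
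\end{proof}

\begin{thm}\label{graded}
The two conditions of Theorem \ref{A} are equivalent.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. By Proposition \ref{CM} we are in Setting \ref{setting} (B), and $\tw_2=K$ since $r\ge3$. Proposition \ref{key} shows that $S$ is Gorenstein and that $\m$ kills
\[
\tB/Q\tB=(S/QS)[X]/(f)=S/(Q,y)S.
\]
Since $y$ is regular on $S/R$, we have $yS\cap R=yR$. Hence $\m=(QS+yS)\cap R=QS+yR$. As $\dim R/QS=d-r$, the ring $R/QS$ is regular.

$(2)\Rightarrow(1)$. The module $S/QS$ is maximal Cohen-Macaulay over the regular ring $R/QS$, so it is free, with $1$ as part of a basis. Thus $S/R$ is free over $R/QS$, and $\calR$ is Cohen-Macaulay by Proposition \ref{CM}. Identify $K$ with $S$, and write $\m=QS+yR$ with $d-r$ elements $y$. By \eqref{bounds},
\[
QS{\cdot}\omega_1t\subseteq\m t,\qquad QS{\cdot}\omega_nt^n\subseteq Qt{\cdot}\omega_{n-1}t^{n-1}\quad(n\ge2).
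\]
So $(*)$ holds with $\xi=t$ and $f=a_1t,\dots,a_rt,y$.
\end{proof}

We turn to the local property.

\begin{thm}\label{localCM}
If $\calR_\M$ is almost Gorenstein, then $S=R:Q$ is Gorenstein and $\mu_R(S)=\e^0_\m(R)$. If $R$ is Cohen-Macaulay, then $\calR_\M$ is almost Gorenstein if and only if $R$ is regular.
\end{thm}

\begin{proof}
By Propositions \ref{CM} and \ref{key}, $S$ is Gorenstein and $\m S=xS$. So $\mu_R(S)=\ell(S/xS)=\e^0_\m(R)$. If $R$ is Cohen-Macaulay, then $S=R$ and $\m=(x)$. The converse is \cite[Theorem 2.7]{GMTY1}.
\end{proof}

\begin{prop}\label{reduce}
Let $R/\m$ be infinite. Then $\calR_\M$ is almost Gorenstein if and only if $\calR$ is Cohen-Macaulay and, for some system of parameters $a_1,\dots,a_r,y$, the ring $\calR(Q(R/yR))_\M$ is almost Gorenstein.
\end{prop}

\begin{proof}
We saw in Section 2 that the sequence $f$ in $(*)$ can be chosen to contain such a $y$. By Proposition \ref{CM}, $\omega/y\omega$ is the canonical module of $\calR(Q(R/yR))$. So $(*)$ for this ring is $(*)$ for $\calR$ read modulo $y$.
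\end{proof}

For the rest of this section let $r=d$, and work in Setting \ref{setting} (B). We need one computation, which is used again in Section 4. Put $\Lambda_j=\sum_{i=0}^j\calS\tau^i\subseteq S[t,\tau]$, where $\tau=t^{-1}$.

\begin{lem}\label{mult}
Let $x$ be a system of parameters of $R$ and put $f_i=x_i+a_it$. Let $\delta\in S$, let $u$ be a unit of $S$, and put
\[
\fku=(ua_i-\delta x_i\mid1\le i\le d)S,\qquad L=\Lambda_j/(\delta+u\tau)\calS\quad(j\ge1).
\]
Then $L/fL$ has finite length if and only if $S/\fku$ does. In that case
\[
\e(f;L)=(j-1)\,\ell(S/xS)+\ell(S/\fku).
\]
\end{lem}

\begin{proof}
As $\Lambda_i/\Lambda_{i-1}\cong\calS/\calS_+=S$, it suffices to treat $j=1$. Put $\eta=\delta+u\tau$. Then $\Lambda_1=\calS+\calS\eta$ and $\calS\cap\calS\eta=\calS_+\eta$, so $L\cong\calS/\calS_+\eta$. Since $\calS_+\eta\cong\calS_+$ is maximal Cohen-Macaulay, $L$ has depth at least $d$.

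We have $\calS/(f)=S/I_2$, where $I_2$ is generated by the elements $x_ia_k-x_ka_i$. In this ring $a_it{\cdot}\eta$ becomes $ua_i-\delta x_i$. Since $I_2\subseteq\fku$, we get $L/fL=S/\fku$, and the lemma follows.
\end{proof}

\begin{thm}\label{local}
Assertion $(2)$ of Theorem \ref{B} holds.
\end{thm}

\begin{proof}
By Proposition \ref{CM} and Theorem \ref{localCM}, we may assume that $S$ exists and satisfies (a). Identify $K$ with $S$, and put
\[
e=\mu_R(S),\qquad\fka=\m S,\qquad\sigma=\ell(0:_N\m),\qquad D=\omega_d.
\]
By (a), $\fka=xS$ for every minimal reduction $x$ of $\m$. By \eqref{omega}, $D/QS$ is the Matlis dual of $N$, so
\[
\mu(\omega)=(d-1)e+\sigma.
\]
For $c\in S$ we have $cD\subseteq QS$ if and only if $c\omega\subseteq\tw=\omega:\calS$, that is, $c\calS\subseteq\calR$. So $QS:_SD=\fkc$. Since $S/QS$ is Gorenstein, $SD=QS:_S\fkc$. Put
\[
\fkw=QS+\fka(QS:_S\fkc).
\]

\smallskip
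\emph{Step 1. Assume {\rm(c)}. Let $x$ be a minimal reduction of $\m$, $f_i=x_i+a_it$, and $\xi=(\delta+u\tau)t^d$ with $\delta\in D$ and $u$ a unit of $S$. If $\fku=\fkw$, then $(*)$ is equivalent to {\rm(b)}.}

Consider the chain $\calR\xi\subseteq\calS\xi\subseteq\Lambda_{d-1}t^d$ and the chain $\tw\subseteq\omega\subseteq\Lambda_{d-1}t^d$. The modules $\calS\xi/\calR\xi$ and $\omega/\tw$ have multiplicity $\ell(N)$ with respect to $f$. The module $\Lambda_{d-1}t^d/\tw\cong G(QS)(-d)$ has multiplicity $\ell(S/QS)$. Lemma \ref{mult} therefore gives
\[
\e(f;\omega/\calR\xi)=(d-2)e-\ell(\fkw/QS)+2\ell(N).
\]
We have $QS:_S\fkw=\fkc:_S\fka$, and $S/\fkc$ is Gorenstein by (c). Hence
\[
\ell(\fkw/QS)=\ell(S/(\fkc:_S\fka))=\ell(\fka/\fkc)=\ell(N)+\ell(R/\fkc)-e.
\]
So $\e(f;\omega/\calR\xi)=(d-1)e+\ell(N)-\ell(R/\fkc)$. This equals $\mu(\omega)-1$ exactly when (b) holds, and Lemma \ref{criterion} (2) finishes the step.

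\smallskip
\emph{Step 2. If $\calR_\M$ is almost Gorenstein, then {\rm(c)} holds, and $(*)$ holds for data as in Step 1 with $\fku=\fkw$.}

By Lemma \ref{tools} (1), applied to $U=St^{d-1}+Dt^d$, we may take $\xi=(\delta+u\tau)t^d$ with $u$ a unit. In $\tB=S/I_2$ we have $\n\tB=\fka\tB$ and $\tau x_i=-a_i$. So $\tau\fka\tB=Q\tB\subseteq\fka\tB$. Multiplying $\n\K_B=\n\xi$ by $\tB\tau^d$ thus gives $\fkw\tB=\fku\tB$. Both ideals contain $I_2$, so $\fkw=\fku$. In particular $\fkw=QS+\delta\fka$, and $\fkw$ is generated by $d$ elements.

Now localize at a maximal ideal of $S$. If $\delta$ is a unit, then $\fkc=QS$. If $\fkw=QS$, then $\fkc=\fka$. In both cases (c) holds.

Otherwise choose $d$ generators of $\fkw$ among the $a_i$ and the $\delta x_k$. At least one is of the second kind. At most one is, since otherwise $\fkw$ would lie in a proper ideal with $d-1$ generators. After renumbering, $\fkw=(\delta x_1,a_2,\dots,a_d)$. In the one-dimensional ring $A=S/(a_2,\dots,a_d)$, the elements $\delta$ and $x_1$ are regular. From $\delta\fka A\subseteq\delta x_1A$ we get $\fka A=x_1A$. From $x_1(QS:_S\fkc)A\subseteq\delta x_1A$ we get $(QS:_S\fkc)A=\delta A$. Hence $\fkc A=a_1A:_A\delta=(a_1/\delta)A$. So $\fkc$ has $d$ generators and $\fka/QS$ is cyclic.

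\smallskip
\emph{Step 3. If {\rm(c)} holds, there are data as in Step 1 with $\fku=\fkw$.}

First, $\fkw$ is locally generated by $d$ elements. Indeed, locally $\fkw=\fka$ if $\fkc=QS$, and $\fkw=QS$ if $\fkc=\fka$. If $\fka/QS$ is cyclic, then $d-1$ of the $a_i$ form part of a minimal generating set of $\fka$, and hence of $\fkc$. Modulo these elements $\fka$, $\fkc$ and $QS:_S\fkc$ are principal, and $\fkw$ is the product of the first and the last.

As $S/\fkc$ is Gorenstein, $(QS:_S\fkc)/QS$ is locally cyclic. So a general $\delta\in D$ generates it, and $\fkw=QS+\delta\fka$. For each maximal ideal $\p$, the $d$-dimensional space $\fkw/\p\fkw$ is spanned by the $a_i$ and $\delta\m$. Hence the determinant of the $d$ vectors $a_i-\delta x_i$ is a nonzero polynomial, with coefficients in $S/\p$, in the coordinates of $x\in(\m/\m^2)^d$. Since $R/\m$ is infinite, a general $x$ works for all $\p$, with $u=1$.

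The three steps together prove the theorem.
\end{proof}

\begin{ex}
Let $d\ge3$ and let the residue fields be infinite.
\begin{enumerate}[(1)]
\item Let $S$ be a complete Gorenstein local ring of dimension $d$ with coefficient field $k$. Let $\q$ be a parameter ideal other than the maximal ideal, and put $R=k+\q$. Then $R$ has depth one and $\fkc=\m=\q$. So $\calR(Q)_\M$ is almost Gorenstein for \emph{every} parameter ideal $Q$ of $R$. The ring $\calR(Q)$ is an almost Gorenstein graded ring exactly when $QS=\q$.
\item Let $(A,\m_A)$ be regular of dimension $d$, let $Q\subseteq\q$ be parameter ideals of $A$, and put $R=A\ltimes\q$. Here $S=A\ltimes A$ and $\fkc=\q S$, and (a) and (b) hold. So $\calR(QR)_\M$ is almost Gorenstein exactly when $\q=Q$, or $\q=\m_A$, or $\m_A/Q$ is cyclic. Thus each alternative in (c) is needed.
\end{enumerate}
\end{ex}

\section{The case where the ideals are socle ideals of parameters}

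In this section $R$ is Cohen-Macaulay of dimension $d\ge3$ with infinite residue field, and $Q=(a_1,\dots,a_d)$ is a parameter ideal. We first treat all proper ideals $I\supseteq Q$ with $I^2=QI$.

\begin{thm}\label{stable}
Let $I\supseteq Q$ be a proper ideal with $I^2=QI$, and put $J=Q:I$.
\begin{enumerate}[$(1)$]
\item $\calR(I)_\M$ is almost Gorenstein if and only if $R$ is Gorenstein and there are $j\in J$ and a system of parameters $x$, generating $\m$ if $d\ge4$, such that
\[
\ell(R/(a_1-jx_1,\dots,a_d-jx_d))\le2\,\ell(I/Q)+\mu(J/I).
\]
\item $\calR(I)$ is an almost Gorenstein graded ring if and only if either $R$ is regular and $I=\m$, or $d=3$, $R$ is Gorenstein and $\m J\subseteq I$.
\end{enumerate}
\end{thm}

\begin{proof}
The ring $G$ is Cohen-Macaulay with $\rma(G)\le1-d$, so $\calR=\calR(I)$ is Cohen-Macaulay. By Theorem \ref{general} we may assume that $R$ is Gorenstein, and regular if $d\ge4$.

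Let $\calS_0=\calR(Q)$, and define $\Lambda_i$ using $\calS_0$. Then $\K_{\calS_0}=\Lambda_{d-2}t^{d-1}$ and $\omega=\K_{\calS_0}:\calR$. By a formula of Ulrich (see \cite[Theorem 3.1 and Corollary 3.2]{GMTY1}),
\[
\omega=\sum_{n=1}^{d-2}\calR t^n+\calR Jt^{d-1},\qquad\mu(\omega)=d-2+\mu(J/I).
\]
Let $f_i=x_i+a_it$. The module $\calR/\calS_0\cong(I/Q)[X](-1)$ and its canonical dual $\K_{\calS_0}/\omega$ both have multiplicity $\ell(I/Q)$ with respect to $f$. For $\xi=(j+\tau)t^{d-1}$ and $\fku=(a_i-jx_i\mid1\le i\le d)$, Lemma \ref{mult} therefore gives
\[
\e(f;\omega/\calR\xi)=(d-3)\,\ell(R/(x))+\ell(R/\fku)-2\,\ell(I/Q),
\]
one side being defined if and only if the other is. Suppose that $(x)=m$ or $d=3$. Then by Lemma \ref{criterion} (2), condition $(*)$ for these data is the inequality in (1).

Conversely, if $\calR_\M$ is almost Gorenstein, then $(*)$ holds for such data. This follows from Lemma \ref{criterion} (3) with $I'=Q$ and Lemma \ref{tools} (1) with $U=Rt^{d-2}+Jt^{d-1}$. This proves (1).

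For $d\ge4$, assertion (2) is contained in Theorem \ref{general}. For $d=3$, the element $\xi\in\omega_1t=Rt$ must be a unit times $t$, so $j=0$. Since $\ell(R/Q)=2\,\ell(I/Q)+\ell(J/I)$, the inequality then says that $\m J\subseteq I$.
\end{proof}

Now let $Q\ne\m$ and $I=Q:\m$. If $R$ is regular and $\m/Q$ is cyclic, then $I$ is again a parameter ideal and Section 3 applies. In all other cases $I^2=QI$, by results of Corso, Huneke, Polini and Vasconcelos (\cite{CHV,CP}; see also \cite{GSa}).

\begin{cor}
Let $Q\ne\m$ and $I=Q:\m$, and exclude the case where $R$ is regular and $\m/Q$ is cyclic.
\begin{enumerate}[$(1)$]
\item $\calR(I)$ is an almost Gorenstein graded ring if and only if $d=3$, $R$ is Gorenstein and $\m^3\subseteq Q$.
\item $\calR(I)_\M$ is almost Gorenstein if and only if $R$ is Gorenstein and
\[
\m^3\subseteq(a_1-jx_1,\dots,a_d-jx_d)
\]
for some $j\in\m$ and some system of parameters $x$, generating $\m$ if $d\ge4$.
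\item If $R$ is regular, then $\calR(I)_\M$ is almost Gorenstein if and only if $\mu((\m^2+Q)/Q)\le2$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $R$ Gorenstein, so that $J=\m$ and $\ell(I/Q)=1$. If $R$ is regular and $I=\m$, we are in the excluded case. So (1) follows from Theorem \ref{stable} (2).

(2) If $I=\m$, then $j=0$ satisfies both the inclusion and the inequality of Theorem \ref{stable}. Otherwise $I\subseteq Q+\m^2$. Since $\fku+\m^2=Q+\m^2$, the numbers $\mu(\m/I)$, $\mu(\m/Q)$ and $\mu(\m/\fku)$ have a common value $h$. As $R/\fku$ is Gorenstein, $\ell(R/\fku)\le h+2$ if and only if $\m^3\subseteq\fku$.

(3) Here $h\ge2$. If $h\ge3$, then $\ell(R/\fku)\ge2^h>h+2$ and $\mu((\m^2+Q)/Q)\ge\binom h2\ge3$, so both conditions fail.

Let $h=2$. Choose the generators of $Q$ so that $a_1,a_2\in\m^2$ and $R'=R/(a_3,\dots,a_d)$ is regular. Let $q_1,q_2$ be the classes of $a_1,a_2$ in degree two of the associated graded ring of $R'$, and let bars denote classes in degree one. Then $\ell(R/\fku)\le4$ if and only if the binary forms $q_1-\ol j\,\ol x_1$ and $q_2-\ol j\,\ol x_2$ are coprime. This is impossible if $q_1=q_2=0$, that is, if $\mu((\m^2+Q)/Q)=3$.

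Suppose instead that $q_1\ne0$. Choose $\ol j\neq0$ not dividing $q_1$, and any $\ol x_1\ne0$. Then $q_1-\ol j\,\ol x_1$ is prime to $\ol j$, so a general $\ol x_2$ makes the two forms coprime. Finally take $x_i=a_i$ for $i\ge3$.
\end{proof}

\section{The case where the $a$-invariant is $-1$}

We finish by showing that the hypothesis in Theorem \ref{C} (1) cannot be weakened, whatever the height of $I$.

\begin{thm}\label{counter}
Let $k$ be a field and $n\ge1$. In $k[[z]]$ put $a=z^{2n+2}$ and $s=z^{2n+1}$. Let
\[
R_1=k[[a,\ as,\ s^{n+1},\ s^{n+2}]],\qquad R=R_1[[y_1,\dots,y_n]],\qquad I=(a,as,y_1,\dots,y_n).
\]
Then $R$ is a Cohen-Macaulay domain of dimension $n+1$ and of type $3$. The ideal $I$ is $\m$-primary with $\rma(G)=-1$, and $\calR(I)$ is an almost Gorenstein graded ring.
\end{thm}

\begin{proof}
Let $V=k[[a]]$. The ring $V[s]$ is free over $V$ on $1,s,\dots,s^{2n+1}$, and $s^{2n+2}=a^{2n+1}$. Define
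\[
(\lambda_0,\dots,\lambda_{2n+1})=(0,1,\dots,n,\ 0,\ 0,1,\dots,n-1).
\]
One has $\lambda_{i+j}\le\lambda_i+\lambda_j$ for $i+j\le2n+1$, and every $\lambda_j\le n$. So $\bigoplus_jVa^{\lambda_j}s^j$ is a ring. Each $a^{\lambda_j}s^j$ is the product of $(as)^{\lambda_j}$ with one of $1$, $s^{n+1}$, $s^{n+2}$. Hence this ring is $R_1$, and
\[
(a,as)^mR_1=\bigoplus_jVa^{\max(\lambda_j,m)}s^j.
\]

Let $W=V[[y]]$, let $Q$ be its maximal ideal, and put $\calP=W[Qt]$. In this proof $Q^i=W$ for $i\le0$. For $\lambda\in\mathbb Z$ put $\Gamma_\lambda=\bigoplus_{m\ge0}a^\lambda Q^{m-\lambda}t^m$. It is spanned by the monomials $a^iy^\alpha t^m$ with $i\ge\lambda$, $m\ge0$ and $i+|\alpha|\ge m$. The formula above gives
\[
\calR=\bigoplus_j\Gamma_{\lambda_j}s^j,\qquad G\cong\bigoplus_jG(Q)(-\lambda_j).
\]
So $G$ is Cohen-Macaulay with $\rma(G)=n-(n+1)=-1$. By Theorem \ref{TI}, $\calR$ is Cohen-Macaulay.

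Next we compute $\K_\calR=\Hom_\calP(\calR,\K_\calP)$. Pair two elements by taking the coefficient of $s^{2n+1}$ in their product. The basis dual to $(s^j)$ is then $(s^{2n+1-j})$. From $\K_\calP=\bigoplus_{m\ge1}Q^{m-n}t^m$ and $\Gamma_\lambda=a^\lambda\sum_{i=0}^\lambda\calP t^i$ we get
\[
\K_\calP:\Gamma_\lambda=a^{1-n}t\,\Gamma_{n-1-\lambda}\qquad(0\le\lambda\le n).
\]
Therefore
\[
\K_\calR(1)\cong L:=\bigoplus_j\Gamma_{\kappa_j}s^j,\qquad\text{where }\kappa_j=n-1-\lambda_{2n+1-j}.
\]
Now $\kappa_j=\lambda_j$ except that $\kappa_n=\lambda_n-1=n-1$ and $\kappa_{n+1}=\lambda_{n+1}-1=-1$. In particular $\calR\subseteq L$. The same pairing shows that
\[
\K_{R_1}\cong K_1:=\bigoplus_jVa^{\kappa_j}s^j=R_1+Va^{n-1}s^n+Va^{-1}s^{n+1}.
\]
Let $\m_1$ be the maximal ideal of $R_1$. Multiplying $a^{n-1}s^n$ and $a^{-1}s^{n+1}$ by $a$, $as$, $s^{n+1}$ and $s^{n+2}$ shows that $\m_1K_1=\m_1$. Hence $R_1$ and $R$ have type $3$.

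Let $C=L/\calR$. Since $L\subseteq K_1[[y]][t]$ and $L\cap R[t]=\calR$, the module $C$ is killed by $\m_1$, $at$ and $ast$. So its number of generators and its multiplicity can be computed over $\calP'=k[[y]][y_1t,\dots,y_nt]$. Over this ring
\[
C\cong\Gamma_{n-1}/\Gamma_n\oplus\Gamma_{-1}/\Gamma_0\cong\sum_{i=0}^{n-1}\calP't^i\ \oplus\ (y_1,\dots,y_n)\calP'.
\]
Each summand has rank one and $n$ minimal generators. The ring $\calP'$ is defined by the $2\times2$ minors of a generic $2\times n$ matrix, so it has multiplicity $n$ at its graded maximal ideal. Thus $\mu_\calR(C)=2n=\e^0_\M(C)$.
\end{proof}

\begin{ex}
For $n=2$ we obtain
\[
R=k[[z^6,z^{11},z^{15},z^{20},y_1,y_2]],\qquad I=(z^6,z^{11},y_1,y_2).
\]
The ideal $I$ has height three and $\calR(I)$ is an almost Gorenstein graded ring of type $5$, although $R$ is not Gorenstein.
\end{ex}

\end{document}
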